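\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\title{Siegel zeros and a theorem of Chinis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Chinis's bound for the $k$-point correlations of the Liouville function in the presence of a Siegel zero. We do so by proving the stronger statement, first obtained by OpenAI, that Siegel zeros do not exist.

The earlier elementary proofs of that statement rest on a zero estimate for polynomials in several variables. Ours needs no such estimate. It examines a single power sum, using the pigeonhole principle, the invertibility of a Vandermonde matrix, and the binomial theorem.
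\end{abstract}

\maketitle

\section{Introduction}

Write $\lambda(n):=(-1)^{\Omega(n)}$ for the Liouville function, where $\Omega(n)$ counts the prime factors of $n$ with multiplicity. By the Prime Number Theorem, $\lambda$ has mean value zero. Chowla \cite{Chowla} predicted that products of its shifts have mean value zero as well:

\begin{conj}[Chowla's Conjecture]
If $h_1,\dots,h_k$ are fixed, distinct positive integers, then
\[
\sum_{n\leq x}\lambda(n+h_1)\cdots\lambda(n+h_k)=o(x)\qquad(x\to\infty).
\]
\end{conj}

Matom\"aki, Radziwi{\l\l}, and Tao \cite{MRT} proved this on average over the shifts. With logarithmic weights, it is known for $k=2$ by Tao \cite{Tao} and for odd $k$ by Tao and Ter\"av\"ainen \cite{TT-odd}. A recent preprint of OpenAI \cite{OpenAI-Chowla} treats $k=2$ without weights.

Our subject is a conditional result. Following Heath-Brown's work on twin primes \cite{HB}, Germ\'an and K\'atai \cite{GK} bounded the $2$-point correlations of $\lambda$ on the assumption that a Dirichlet $L$-function has a real zero very close to $1$. Chinis sharpened their bound and extended it to all $k$:

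\begin{thm}[{\cite[Theorem 1.2]{Chinis}}]
\label{main}
Let $h_1,\dots,h_k$ be distinct positive integers. There is a constant $c_k=c(h_1,\dots,h_k)>0$ with the following property. If $\chi$ is a real primitive character modulo $q\geq3$ and $L(s,\chi)$ vanishes at $\beta=1-\frac{1}{\eta\log q}$, where $\eta>\exp\exp(30)$, then
\[
\frac1x\Biggl|\sum_{n\leq x}\lambda(n+h_1)\cdots\lambda(n+h_k)\Biggr|
\leq\frac{c_k}{(\log\log\eta)^{1/2}(\log\eta)^{1/12}}
\]
for every $x\in[q^{10},q^{(\log\log\eta)/3}]$.
\end{thm}

Chinis states this for a sequence of characters. Since $c_k$ does not depend on $\chi$, his version follows by applying Theorem \ref{main} to each term.

Two routes to Theorem \ref{main} are known. The first replaces $\lambda$ by $\chi$ at the large primes, handles the small primes with a sieve, and ends with Weil's bound for character sums. This is the route of \cite{GK,Chinis}. It is also that of Tao and Ter\"av\"ainen \cite{TT} and of Jaskari and Sachpazis \cite{JS}, who obtained better bounds in longer ranges. The second route, which is now the shorter one, is to show that $\eta$ cannot be large:

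\begin{thm}[OpenAI \cite{OpenAI}]
\label{gap}
There is an absolute constant $\eta_0$ such that, for every real primitive character $\chi$ modulo $q\geq3$ and every zero $\beta=1-\frac1{\eta\log q}\in(0,1)$ of $L(s,\chi)$, we have $\eta\leq\eta_0$.
\end{thm}

We take the second route. All of its difficulty lies in Theorem \ref{gap}, which we prove from scratch.

The idea of \cite{OpenAI} is as follows. If $\theta$ is an integer of a suitable biquadratic field and $\chi(p)=-1$, then $\theta^p$ is congruent modulo $p$ to one of two fixed conjugates $\theta',\theta''$. The powers of $\theta^p-\theta'$ and $\theta^p-\theta''$ then supply so much divisibility that these primes cannot be as common as a Siegel zero would make them. We keep this idea.

To use it, one needs a quantity that is highly divisible, not too large, and \emph{non-zero}. The earlier elementary proofs get the last property from a zero estimate, which says that no non-zero polynomial in a given space vanishes on a given set of points.
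\begin{enumerate}
\item The original proof (see also Banks \cite{Banks}) uses an interpolation lemma in three variables and a greedy selection to build a non-zero determinant.
\item Kerr \cite{Kerr} replaces the determinant by a count of residue classes, which produces an auxiliary polynomial. He then quotes a zero estimate of Masser.
\item Granville \cite{Granville} and Guo \cite{Guo} work in the quadratic field and introduce derivatives of high order. They prove the zero estimate by reducing modulo an auxiliary prime and counting roots with multiplicity. They credit this form of the argument to notes of Barreto, Green, Pollack, van Dijk, and others, which we know only through these two accounts.
\end{enumerate}
In \cite{Kerr,Granville,Guo}, one then changes the basis of the whole space of polynomials for each prime $p$ and adds up the resulting powers of $p$.

We instead attach integer coefficients $f(\theta)$ to the points, chosen so that the power sums
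\[
S(n,a,b)=\sum_\theta f(\theta)\,\theta^n(\theta')^a(\theta'')^b
\]
vanish for all small exponents. We then look at the first of these sums that does not vanish. The new point is the meaning of ``first'': we order the exponents by $ne^{(a+b)/K}$, for a parameter $K$, rather than by a linear form. In this order, the crude bound supplied by a Vandermonde matrix already forces $a+b$ to be small. As a result, the zero estimate, the interpolation determinant, the derivatives, the auxiliary prime, and the changes of basis all disappear. No sieve and no form of Weil's bound is needed either.

\begin{rem}
The general plan is borrowed from transcendence theory. The construction of $f$ is Siegel's Lemma, and the study of a first non-vanishing value is familiar from the Gel'fond--Schneider method. Giving up a little vanishing in some variables to gain much more in another, until a Vandermonde matrix intervenes, is the pattern of Baker's extrapolation \cite[Chapter 2]{Baker}.
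\end{rem}

\begin{rem}
We make no attempt to obtain a good value of $\eta_0$; for that, see \cite{Granville,Guo}. Much stronger zero-free regions have also been announced, for example in \cite{OpenAI-QRH}. We use none of these results.
\end{rem}

\subsection{Sarnak's Conjecture}
From Theorem \ref{main}, Chinis deduces that the conjectures of Chowla and Sarnak hold along a subsequence, provided that there are zeros with $\eta\to\infty$. Theorem \ref{gap} rules out such zeros. Our proof therefore gives Theorem \ref{main} in full, with an absolute constant $c_k$ and for every $x\geq1$, but it yields no information about either conjecture.

\subsection{Outline}
Section \ref{zeros} shows that a zero close to $1$ leaves few primes with $\chi(p)=1$. Section \ref{congruence} turns the condition $\chi(p)=-1$ into a congruence. Section \ref{proof} contains the new argument, which produces many primes with $\chi(p)=1$, and completes the proofs. The textbook facts that we use are stated in Appendix \ref{facts}.

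Throughout, $\chi$ is a real primitive character modulo $q\geq3$, the letter $p$ denotes a prime, and all implied constants are absolute. We may assume that $q\neq4$, since $1-3^{-s}+5^{-s}-\cdots>0$ for $s>0$. We fix a sufficiently large absolute integer $N_0$ and put
\[
N:=\max\{q^8,N_0\},
\qquad
\Sigma:=\sum_{\substack{N<p\leq N^{40}\\ \chi(p)=1}}\frac1p.
\]

\section{Real zeros and the primes with $\chi(p)=1$}
\label{zeros}

The zero enters only through the following lemma. The argument is a classical use of the positivity of $1*\chi$; compare \cite[Proposition 3.5]{TT} and \cite[Sections 4--5]{Guo}.

\begin{lem}
\label{few}
If $L(\beta,\chi)=0$ and $3/4\leq\beta<1$, then
\[
1+2\Sigma\leq\bigl(1+O(N^{-1/8})\bigr)N^{40(1-\beta)}.
\]
\end{lem}

\begin{proof}
The function $r:=1*\chi$ is multiplicative, and it is non-negative because $r(p^j)=1+\chi(p)+\dots+\chi(p)^j$. By \eqref{hyperbola}, we have $E(t):=\sum_{n\leq t}r(n)-L(1,\chi)t\ll q\sqrt t$ for $t\geq1$. Partial summation gives
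\[
\zeta(s)L(s,\chi)=\sum_{n\leq t}\frac{r(n)}{n^s}+L(1,\chi)\frac{t^{1-s}}{s-1}-\frac{E(t)}{t^s}+s\int_t^\infty\frac{E(y)}{y^{s+1}}\,dy
\]
for $\Re s>1$, and hence for $\Re s>1/2$, $s\neq1$, by analytic continuation. Taking $s=\beta$ and $t\geq N\geq q^8$, we get
\[
H(t):=\sum_{n\leq t}\frac{r(n)}{n^\beta}=\frac{L(1,\chi)}{1-\beta}\,t^{1-\beta}+O(N^{-1/8}).
\]
Since $H(t)\geq1$, it follows that
\[
H(N^{41})/H(N)=\bigl(1+O(N^{-1/8})\bigr)N^{40(1-\beta)}.
\]
Now let $n\leq N$ and let $p$ run over the primes counted in $\Sigma$. The integers $n$ and $np$ are all distinct and at most $N^{41}$, and $r(np)=2r(n)$. As $p^{-\beta}\geq1/p$, this gives $H(N^{41})\geq(1+2\Sigma)H(N)$.
\end{proof}

\section{Going from $\chi(p)=-1$ to a congruence}
\label{congruence}

Put $d:=\chi(-1)q$. Then $\chi(p)=(d/p)$ for odd $p$, and $\sqrt d\notin\Q(i)$; see Appendix \ref{facts}. The ring $\cR:=\Z[i,\sqrt d]\subset\C$ therefore has the $\Z$-basis $1,i,\sqrt d,i\sqrt d$, and the \emph{coordinates} of an element will refer to this basis. For $\theta=u+v\sqrt d$ with $u,v\in\Z[i]$, define
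\[
\theta':=u-v\sqrt d,\qquad
\theta'':=\bar u-\bar v\sqrt d,\qquad
\|\theta\|:=|u|+|v|\sqrt q.
\]
(A similar norm is used in \cite{Guo}.) The norm is subadditive and submultiplicative, it bounds the absolute value of each coordinate, and $\|\theta'\|=\|\theta''\|=\|\theta\|$.

The next lemma is the congruence of \cite{OpenAI}, with $i$ in place of $\sqrt2$.

\begin{lem}
\label{frobenius}
Let $p$ be an odd prime with $\chi(p)=-1$. For every $\theta\in\cR$ we have, modulo $p\cR$,
\[
\theta^p\equiv
\begin{cases}
\theta' & \text{if $p\equiv1\pmod4$,}\\
\theta'' & \text{if $p\equiv3\pmod4$.}
\end{cases}
\]
\end{lem}

\begin{proof}
Euler's criterion gives $\theta^p\equiv u^p+v^pd^{(p-1)/2}\sqrt d\equiv u^p-v^p\sqrt d$. By Fermat's little theorem, the $p$-th power map on $\Z[i]/p\Z[i]$ is the identity if $i^p=i$, and is complex conjugation if $i^p=-i$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{gap}}
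\label{proof}

We first show that $\Sigma\geq1/50$, with no hypothesis on zeros. Put
\[
K:=N^{12},\qquad M:=N^{13},
\]
and let $\cB$ be the set of elements of $\cR$ whose four coordinates lie in $\{1,\dots,N^{10}\}$. Thus $\cB$ consists of $N^{40}$ distinct non-zero complex numbers, each satisfying $\|\theta\|\leq\sqrt2(1+\sqrt q)N^{10}\leq N^{11}$.

Given $f:\cB\to\Z$ with $|f|\leq2^M$, and integers $n\geq1$ and $a,b\geq0$, define
\[
S(n,a,b):=\sum_{\theta\in\cB}f(\theta)\,\theta^n(\theta')^a(\theta'')^b\in\cR.
\]
By the properties of the norm,
\begin{equation}
\label{size}
\|S(n,a,b)\|\leq2^MN^{40+11(n+a+b)}.
\end{equation}

\subsection{Making many sums vanish}
Consider the $M^3$ sums with $1\leq n\leq M$ and $0\leq a,b<M$. By \eqref{size}, their coordinates are integers of absolute value at most $N^{35M}$. As $f$ varies, the list of these sums therefore takes at most
\[
(N^{36M})^{4M^3}=N^{144N^{52}}
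\]
values. This is less than $2^{N^{53}}$, which is the number of functions $\cB\to\{1,\dots,2^M\}$. So two such functions give the same list. From now on, let $f$ be their difference. Then $f$ is not identically zero, $|f|\leq2^M$, and
\begin{equation}
\label{vanish}
S(n,a,b)=0\qquad\text{whenever $1\leq n\leq M$ and $0\leq a,b<M$.}
\end{equation}

\subsection{Choosing a sum that does not vanish}
Define the \emph{weight} of a triple $(n,a,b)$ to be
\[
ne^{(a+b)/K}.
\]
The Vandermonde matrix $(\theta^n)$, with $\theta\in\cB$ and $1\leq n\leq N^{40}$, is invertible. Hence $S(n,0,0)\neq0$ for some $n\leq N^{40}$. Only finitely many triples have weight at most $N^{40}$, so we may fix a triple $(n,a,b)$ of least weight subject to $S(n,a,b)\neq0$.

Its weight is at most $N^{40}$, so $n\leq N^{40}$ and $a+b\leq40K\log N<M$. Now \eqref{vanish} forces $n>M$. In summary,
\begin{equation}
\label{range}
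M<n\leq N^{40}\qquad\text{and}\qquad a+b\leq40K\log N.
\end{equation}
In particular, the interval $(n/K,n]$ lies inside $(N,N^{40}]$. The primes in it are thus odd and do not divide $q$.

\subsection{Finding divisors of this sum}
Let $p\in(n/K,n]$ satisfy $\chi(p)=-1$, and put
\[
m=m_p:=\lfloor(n-1)/p\rfloor\geq n/p-1.
\]
Suppose first that $p\equiv1\pmod4$. By the binomial theorem,
\[
\sum_{\theta\in\cB}f(\theta)\,(\theta^p-\theta')^m\,\theta^{n-mp}(\theta')^a(\theta'')^b
=\sum_{j=0}^m(-1)^j\binom mj S(n-jp,\,a+j,\,b).
\]
The left-hand side lies in $p^m\cR$, by Lemma \ref{frobenius}. On the right-hand side, for $1\leq j\leq m$ we have
\[
1\leq n-jp<n(1-j/K)\leq ne^{-j/K}.
\]
So $(n-jp,a+j,b)$ has smaller weight than $(n,a,b)$, and its sum vanishes. Only the term $j=0$ remains, and therefore
\begin{equation}
\label{divisible}
S(n,a,b)\in p^{m_p}\cR.
\end{equation}
If $p\equiv3\pmod4$, we use $(\theta^p-\theta'')^m$ instead. The triples that appear are then $(n-jp,a,b+j)$, which have the same weights as before, so \eqref{divisible} holds again.

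\subsection{Bounding $\Sigma$ from below}
Some coordinate of $S(n,a,b)$ is a non-zero integer, and it is divisible by all of the prime powers in \eqref{divisible}. Hence, by \eqref{size},
\[
\sum_{\substack{n/K<p\leq n\\ \chi(p)=-1}}\Bigl(\frac np-1\Bigr)\log p
\leq\log\|S(n,a,b)\|\leq11n\log N+O(n).
\]
In the last step we used \eqref{range}, which gives $(a+b)\log N\ll K\log^2N\ll M<n$. Dividing by $n$ and applying the estimates \eqref{mertens} of Chebyshev and Mertens, we find that
\[
\sum_{\substack{n/K<p\leq n\\ \chi(p)=-1}}\frac{\log p}p\leq11\log N+O(1),
\qquad\text{whereas}\qquad
\sum_{n/K<p\leq n}\frac{\log p}p=12\log N+O(1).
\]
The primes that account for the difference have $\chi(p)=1$ and lie in $(N,N^{40}]$. Since $N\geq N_0$, we conclude that
\begin{equation}
\label{many}
\Sigma\geq\frac{\log N-O(1)}{40\log N}\geq\frac1{50}.
\end{equation}

\subsection{Completing the proofs}
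Let $\beta=1-\frac1{\eta\log q}\in(0,1)$ be a zero of $L(s,\chi)$. If $\beta<3/4$, then $\eta<4$. Otherwise, Lemma \ref{few} and \eqref{many} give
\[
N^{40(1-\beta)}\geq1.03,
\]
again because $N\geq N_0$. Thus $(1-\beta)\log N\gg1$. Since $\log N\ll\log q$, this says that $\eta\ll1$, and Theorem \ref{gap} is proved.

For Theorem \ref{main}, we may take $\eta_0>\exp\exp(30)$. Put $c_k:=(\log\log\eta_0)^{1/2}(\log\eta_0)^{1/12}$. Any zero as in the statement has $\exp\exp(30)<\eta\leq\eta_0$. So, for every $x\geq1$,
\[
\frac1x\Biggl|\sum_{n\leq x}\lambda(n+h_1)\cdots\lambda(n+h_k)\Biggr|
\leq1\leq\frac{c_k}{(\log\log\eta)^{1/2}(\log\eta)^{1/12}}.
\]
This proves Theorem \ref{main}. \qed

\begin{rem}
The exponents arise as follows. A box of side $R$ gives $R^4$ unknowns, and \eqref{vanish} imposes $4M^3$ linear conditions. So $M$, and with it $K$, may be almost as large as $R^{4/3}$. To reach \eqref{many}, we only need $K$ to exceed the size $R\sqrt q$ of the points by a power of $N$. The choice $R=N^{10}$, $K=N^{12}$, $M=N^{13}$ leaves a factor of $N$ to spare at each step.
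\end{rem}

\begin{thebibliography}{99}

\bibitem{Baker}
A. Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{Banks}
W. D. Banks, \emph{On the OpenAI proof that Landau--Siegel zeros do not exist}, arXiv:2610.15483.

\bibitem{Chinis}
J. Chinis, \emph{Siegel zeros and Sarnak's Conjecture}, arXiv:2105.14653.

\bibitem{Chowla}
S. Chowla, \emph{The Riemann Hypothesis and Hilbert's Tenth Problem}, Gordon and Breach, 1965.

\bibitem{GK}
L. Germ\'an and I. K\'atai, \emph{On multiplicative functions on consecutive integers}, Lith. Math. J. \textbf{50} (2010), 43--53.

\bibitem{Granville}
A. Granville, \emph{Consequences of ``No Siegel zeros''}, arXiv:2611.40179.

\bibitem{Guo}
V. Z. Guo, \emph{An explicit elementary proof of no Landau--Siegel zeros}, arXiv:2610.30476.

\bibitem{HB}
D. R. Heath-Brown, \emph{Prime twins and Siegel zeros}, Proc. London Math. Soc. (3) \textbf{47} (1983), 193--224.

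\bibitem{JS}
M. Jaskari and S. Sachpazis, \emph{The Chowla conjecture and Landau--Siegel zeroes}, arXiv:2409.10663.

\bibitem{Kerr}
B. Kerr, \emph{A simpler proof that there are no Landau--Siegel zeros}, arXiv:2610.21099.

\bibitem{MRT}
K. Matom\"aki, M. Radziwi{\l\l}, and T. Tao, \emph{An averaged form of Chowla's conjecture}, Algebra Number Theory \textbf{9} (2015), 2167--2196.

\bibitem{MV}
H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{OpenAI-Chowla}
OpenAI, \emph{Ordinary two-point correlations of multiplicative functions}, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{OpenAI}
OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, 1 October 2026, \texttt{github.com/openai/math}.

\bibitem{OpenAI-QRH}
OpenAI, \emph{The Quasi-Riemann Hypothesis (alternate $11/12$ proof)}, preprint, 5 October 2026, \texttt{github.com/openai/math}.

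\bibitem{Tao}
T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.

\bibitem{TT-odd}
T. Tao and J. Ter\"av\"ainen, \emph{Odd order cases of the logarithmically averaged Chowla conjecture}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018), 997--1015.

\bibitem{TT}
T. Tao and J. Ter\"av\"ainen, \emph{The Hardy--Littlewood--Chowla conjecture in the presence of a Siegel zero}, J. London Math. Soc. (2) \textbf{106} (2022), 3317--3378.

\end{thebibliography}

\appendix

\section{Standard facts}
\label{facts}

\subsection{Sums over primes}
The estimates of Chebyshev and Mertens \cite[Section 2.2]{MV} state that, for $t\geq2$,
\begin{equation}
\label{mertens}
\sum_{p\leq t}\log p\ll t
\qquad\text{and}\qquad
\sum_{p\leq t}\frac{\log p}p=\log t+O(1).
\end{equation}

\subsection{Real characters}
A real primitive character $\chi$ modulo $q\geq3$ is the Kronecker symbol $(d/\cdot)$ with $d=\chi(-1)q$, and $q$ is an odd squarefree number multiplied by $1$, $4$, or $8$; see \cite[Section 9.3]{MV}. For $q\neq4$, it follows that $\sqrt q$ is irrational. Since $\sqrt d$ equals $\sqrt q$ or $i\sqrt q$, it does not lie in $\Q(i)$.

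\subsection{The hyperbola method}
The sum of $\chi$ over any interval has absolute value at most $q$. By partial summation, $\sum_{a>y}\chi(a)/a\ll q/y$ for $y\geq1$. Hence, for $t\geq1$,
\begin{equation}
\label{hyperbola}
\sum_{n\leq t}(1*\chi)(n)
=\sum_{a\leq\sqrt t}\chi(a)\Bigl\lfloor\frac ta\Bigr\rfloor
+\sum_{b\leq\sqrt t}\ \sum_{\sqrt t<a\leq t/b}\chi(a)
=L(1,\chi)\,t+O(q\sqrt t).
\end{equation}

\end{document}
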